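# The chiral equivariant cohomology of a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the chiral equivariant cohomology of a point for $SU(2)$. It is the kernel of a screening operator on the affine vertex algebra $V^{-3/2}(\mathfrak{sl}_2)$, it has three generators, and its character is an explicit quotient of partial theta functions by a theta function. For every simple group we identify this cohomology, modulo its largest graded ideal not containing the Virasoro class, with the supersymmetry invariants in the vertex algebra of $\mathcal N=4$ super Yang–Mills theory. We also show that it is strongly finitely generated only for tori.

## 1. Introduction

Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$. The chiral equivariant cohomology of a point, $\mathbf H_G=\mathbf H_G^*(\mathbb C)$, is the basic cohomology of the semi-infinite Weil complex [LL]. It is a vertex algebra graded by degree and weight, and its weight zero part is $H^*(BG)$.

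Lian, Linshaw and Song describe the chiral equivariant cohomology of manifolds in terms of this algebra. For simple $G$, the positive weight parts satisfy [LLS3, Theorem 1.6]
$$\mathbf H^*_G(\mathcal Q'(M))_+\cong(\mathbf H_G)_+\otimes H^*(M^G).\tag{1}$$
They leave $\mathbf H_G$ itself undetermined. They ask for a representation-theoretic description, for generators, and for the character [LLS3, Questions 8.1–8.3]. They also ask how their theory compares with the semi-infinite cohomology of Feigin and Frenkel [FF].

**Previous results.** Lian and Linshaw computed $\mathbf H_G$ for tori. For simple $G$ they computed weight one and constructed a class $\mathbf L$ [LL], which is a conformal vector [LLS2]. The strongest later result is due to Linshaw [L]. He constructed a linear injection $U(\mathfrak{sl}_2)\to\mathbf H_{SU(2)}$ and conjectured that its image, together with the classical generator, strongly generates. To my knowledge, $\mathbf H_G$ has not been computed for any nonabelian group.

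**New results.** Let $\mathcal S$ be the $\beta\gamma$ system on $\mathfrak g$, and let
$$\mathcal V=H^{\infty/2+*}(\hat{\mathfrak g},\mathfrak g;\mathcal S)$$
be its relative semi-infinite cohomology. This is the vertex algebra of four-dimensional $\mathcal N=4$ super Yang–Mills theory [B+]. It carries the derivation $E:b\mapsto\partial c$ and the supercharge $K=(\gamma\cdot b)_{(0)}$. Put
$$\mathcal U=\{v\in\mathcal V\text{ of ghost number }0: Ev=0\},\qquad \mathcal Z=\mathcal U\cap\ker K .$$
By [BG], $E$ is part of an outer $SL_2$ action, so $\mathcal Z$ is the algebra of invariants of the supergroup $SL_2\ltimes\mathbb C^{0|2}$.

**Theorem A.** *Let $G$ be simple of rank $r$. There is a natural surjective homomorphism of graded vertex algebras*
$$\pi:\mathbf H_G\longrightarrow\mathcal Z .$$
*Its kernel is the largest graded ideal not containing $\mathbf L$. The algebra $\mathcal Z$ is generated by the images of $r+2$ classes: the generators of $H^*(BG)$, the class $\mathbf L$, and an explicit class $\mathbf F$ of degree $-4$ and weight $4$.*

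Let $\mathbb W_j$ be the Weyl module of $\widehat{\mathfrak{sl}}_2$ at level $-3/2$ with top space $\mathbb C^{j+1}$. Thus $\mathbb W_0=V^{-3/2}(\mathfrak{sl}_2)$.

**Theorem B.** *For $G=SU(2)$, the map $\pi$ is an isomorphism, and there is an exact sequence*
$$0\to\mathbf H_{SU(2)}\to\mathbb W_0\xrightarrow{K}\mathbb W_1\xrightarrow{K}\mathbb W_2\to\cdots .$$
*The first $K$ is the derivation sending a current $a$ to $-a_{(0)}v_+$, where $v_+\in\mathbb W_1$ is a highest weight vector. The algebra $\mathbf H_{SU(2)}$ is generated by the second Chern class, $\mathbf L$ and $\mathbf F$. With $s=z^4$, its character is*
$$\sum_{d,n}\dim\mathbf H^d_{SU(2)}[n]\,z^dq^n=
\frac{\sum_{j\ge0}(-1)^jq^{j(j+1)/2}\bigl(1-(q/s)^{j+1}\bigr)}{\prod_{n\ge1}(1-sq^{n-1})(1-q^n)(1-s^{-1}q^{n})}.$$

This answers Questions 8.1–8.3 for $SU(2)$. By (1), it determines the positive weight cohomology of every $SU(2)$-manifold from the cohomology of its fixed point set.

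**Theorem C.** *For simple $G$ and $n\ge2$ there is an injection $H_{2n}(BG;\mathbb C)\hookrightarrow\mathbf H_G^{4-2n}[n]$. For compact connected $G$, the algebra $\mathbf H_G$ is strongly finitely generated if and only if $G$ is a torus.*

I do not determine whether $\ker\pi$ vanishes in rank at least two, and I do not decide whether Linshaw's particular infinite set strongly generates.

The proof restricts to regular semisimple elements. This idea comes from the Harish-Chandra homomorphism [LS] and is related to the free field realizations of [A, BMR]. He [He] has recently given strong generators of $\mathcal V$ for $SU(N)$. That result is not used here.

## 2. The comparison map

From now on $G$ is simple unless stated otherwise. We write the Killing form as a dot, fix an orthonormal basis $\xi_\mu$, and sum over repeated Greek indices. Products are normally ordered, brackets of operators are supercommutators, and $[n]$ denotes the weight $n$ part.

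### The complexes

The Weil complex $\mathcal W$ is the $\beta\gamma bc$ system with
$$\beta^\mu(z)\gamma^\nu(w)\sim\frac{\delta_{\mu\nu}}{z-w},\qquad b^\mu(z)c^\nu(w)\sim\frac{\delta_{\mu\nu}}{z-w}.$$

| | $\beta$ | $\gamma$ | $b$ | $c$ |
|---|---|---|---|---|
| weight | 1 | 0 | 1 | 0 |
| charge | −1 | 1 | 0 | 0 |
| ghost number | 0 | 0 | −1 | 1 |

The degree is twice the charge plus the ghost number. The adjoint action on $\mathcal S=\langle\beta,\gamma\rangle$ is generated by currents $\Theta^\xi$ with $\Theta^\xi_{(1)}\Theta^\zeta=-\xi\cdot\zeta$. The differential is $D=Q+K$, where $Q$ is the BRST differential and $Q^2=K^2=[Q,K]=0$. We have [LL]
$$Qb^\mu=\Theta^\mu+\Theta^\mu_{bc},\qquad QU=\sum_{n\ge0}c^\mu_{(-n-1)}\Theta^\mu_{(n)}U\quad(U\in\mathcal S).$$

The basic complex is $\mathcal B=\langle\beta,\gamma,b\rangle^{\mathfrak g[t]}$, and $\mathbf H_G=H(\mathcal B,D)$. It is stable under both $Q$ and $K$, and it is graded by the number of letters $b$. Since $\mathfrak g[t]$ acts by the operators $[Q,b^\mu_{(n)}]$,
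$$\text{if neither }v\text{ nor }Qv\text{ involves }c,\text{ then }v\in\mathcal B.\tag{2}$$

The relative complex is $C=\langle\beta,\gamma,b,\partial c\rangle^G\supset\mathcal B$, and $\mathcal V=H(C,Q)$. The weight zero part of $\mathcal V$ is $R=\mathbb C[\gamma]^G$. The derivation $E=\frac12(\partial c\cdot c)_{(0)}$ commutes with $Q$, because $Q(\partial c\cdot c)$ is a multiple of $\partial(c\cdot[c,c])$.

Let $\omega=\sum\omega_j\in\mathcal B$ be a $D$-cocycle, where $\omega_j$ has $j$ letters $b$. Then $Q\omega_0=E\omega_0=0$ and $K\omega_0=-Q\omega_2$. If $\omega=D\nu$, then $\omega_0=Q\nu_1$. Hence
$$\pi[\omega]=[\omega_0]\in\mathcal Z$$
is well defined. It is a homomorphism because setting $b=0$ is one.

### Supersymmetry

Put $\psi^+=\partial c$, $\psi^-=b$, $f=\frac12\beta\cdot\beta$, and
$$X^\pm=(\gamma\cdot\psi^\pm)_{(0)},\qquad Y^\pm=(\beta\cdot\psi^\pm)_{(1)},\qquad I=X^+X^- .$$
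The derivations $X^-=K$ and $X^+=[E,K]$ anticommute with $Q$. Their nonzero values on $\beta,\gamma,\psi^\pm$ are
$$X^\pm\beta=-\psi^\pm,\qquad X^\mp\psi^\pm=\pm\partial\gamma .$$
Since $f$ and $\beta\cdot\gamma$ are $\mathfrak g[t]$-invariant, $\beta\cdot\psi^\pm=-X^\pm f$ and $\gamma\cdot\psi^\pm=-X^\pm(\beta\cdot\gamma)$ are $Q$-cocycles. So all these operators act on $\mathcal V$.

The vector $If=\beta\cdot\partial\gamma+\partial c\cdot b$ is the conformal vector of $\mathcal W$. Consequently
$$[X^-,Y^+]=-[X^+,Y^-]=\text{weight}.$$
The other brackets among $X^\pm,Y^\pm$ vanish, directly from the OPEs. These are Clifford relations, so for $n>0$,
$$\mathcal V[n]=\Lambda(X^+,X^-)\otimes\mathcal K[n],\qquad\mathcal K=\ker Y^+\cap\ker Y^- .\tag{3}$$

Both $I$ and $Y^+Y^-$ commute with $E$. An element $v\in\mathcal Z[n]$ is killed by both $X^\pm$, so for $n>0$ it is a multiple of $IY^+Y^-v$. Therefore
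$$\mathcal Z=R\oplus I\mathcal U,\qquad I(v_{(n)}u)=v_{(n)}Iu,\qquad I(u_{(n)}v)=(Iu)_{(n)}v\tag{4}$$
for $u\in\mathcal U$ and $v\in\mathcal Z$.

### Duality

The conformal vector $If-\frac12\partial(\beta\cdot\gamma)$ is killed by $Q$ and $E$. It gives $\beta$ and $\gamma$ weight $\frac12$, and we call this grading the *balanced weight*. Its graded pieces in $C$ are finite dimensional, and the piece of balanced weight zero is $\mathbb C$.

The simple algebra $\langle\beta,\gamma,\psi^\pm\rangle$ has a nondegenerate invariant bilinear form for this conformal vector [Li; BG, §2.1]. The form remains nondegenerate on the $G$-invariants $C$. It is the vacuum coefficient of an expression in vertex products and $L_1$, so the derivation $Q$ is skew for it. It therefore descends to a nondegenerate invariant form on $\mathcal V$. As in [BG], it follows that every nonzero ideal contains the vacuum, so **$\mathcal V$ is simple**.

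If $a$ is quasi-primary of balanced weight $h$, the transpose of $a_{(n)}$ is a nonzero multiple of $a_{(2h-2-n)}$. This applies to homogeneous polynomials in $\gamma$, to homogeneous polynomials in $\beta$, and to $\gamma\cdot\psi^\pm$. In particular, up to scalars, the transposes of $X^\pm$ are
$$\bar X^\pm=(\gamma\cdot\psi^\pm)_{(1)} .$$

## 3. New classes and the proof of Theorem C

**Lemma 1.** *There is a linear map $\Xi:\mathbb C[\beta]^G\to\mathbf H_G$ with $\pi\Xi(P)=IP$.*

*Proof.* The operator $\Omega=\operatorname{ad}\xi_\lambda\otimes\operatorname{ad}\xi_\lambda$ is invertible on $S^2\mathfrak g$. Indeed, its eigenvalues are among $-1$ and $-a/2h^\vee$, where $a$ runs over the three Vogel parameters [LM]. These parameters are all nonzero:

- $(-2,2,n)$ for $\mathfrak{sl}_n$;
- $(-2,1,n+2)$ for $\mathfrak{sp}_{2n}$;
- $(-2,4,n-4)$ for $\mathfrak{so}_n$ with $n\ge7$;
- $(-2,m+4,2m+4)$ with $m=-\frac23,1,2,4,8$ for the exceptional algebras.

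Regard the Hessian $(P_{\mu\nu})$ as an equivariant map $S^2\mathfrak g\to\mathbb C[\beta]$, and write it as $\rho\circ\Omega$. Put
$$U_\mu=\Theta^\lambda_{(-1)}\rho(\xi_\mu,\xi_\lambda),\qquad u=b^\mu U_\mu\in C.$$
The positive modes of $\Theta$ kill $\mathbb C[\beta]$. Hence $\Theta^\nu_{(n)}U_\mu=0$ for $n\ge2$, and
$$\Theta^\nu_{(1)}U_\mu=-\rho(\xi_\mu,\xi_\nu)+\rho(\xi_\mu,[[\xi_\nu,\xi_\lambda],\xi_\lambda])+\rho([[\xi_\nu,\xi_\lambda],\xi_\mu],\xi_\lambda).$$
The first two terms cancel. By invariance of $\xi_\lambda\otimes\xi_\lambda$, the third equals $\rho\,\Omega(\xi_\mu\otimes\xi_\nu)=P_{\mu\nu}$.

The terms of $Qu$ containing an undifferentiated $c$ cancel, because $Qu\in C$. Thus
$$Qu=\Theta^\mu_{(-1)}U_\mu+P_{\mu\nu}\,\partial c^\nu b^\mu,\qquad IP=P_\mu\,\partial\gamma^\mu+P_{\mu\nu}\,\partial c^\nu b^\mu .\tag{5}$$
It follows that
$$-D(X^+P+u)=(IP-Qu)-Ku$$
is a $D$-cocycle not involving $c$. By (2) it lies in $\mathcal B$. Let $\Xi(P)$ be its class. Its component without $b$ is $IP-Qu$, so $\pi\Xi(P)=IP$. ∎

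For $P=f$ we get $u=-\Theta\cdot b$, and $\Xi(f)$ is the class $\mathbf L$ of [LL]. We define $\mathbf F=\Xi(f^2)$.

*Proof of Theorem C.* The part of $C$ on which weight plus charge vanishes is $\mathbb C[\beta]^G$. So this space embeds in $\mathcal V$, and it lies in $\mathcal K$. By (3), $I$ is injective on invariant polynomials of degree $n>0$, and hence so is $\Xi$. These polynomials form the dual of $H^{2n}(BG)$, and their images have weight $n$ and degree $4-2n$.

Now let $G$ be any nonabelian compact connected group. Then $\mathbf H_G$ is the tensor product of the algebras of its simple factors and of its central torus [LLS3, §8].

Define the *depth* to be the weight plus half the degree. The letters $\beta,b,\gamma$ have depths $0,\frac12,1$. The depth zero part of $\mathcal B$ consists of polynomials in $\beta$, and only the constants among them are closed. Depth is additive under normally ordered products, and $\partial$ raises it by one. So if $\mathbf H_G$ had finitely many strong generators, each depth would be finite dimensional. But the infinitely many independent classes $\Xi(P)$ all have depth $2$.

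For a torus, $\mathbf H_G$ is strongly generated by the $\gamma^\mu$ [LL, Theorem 6.1]. ∎

## 4. Restriction to regular semisimple elements

Let $\mathbf G$ be the complexification of $G$, and let $\mathbf T$ be a maximal torus with Lie algebra $\mathfrak t$. The map
$$\tilde{\mathfrak g}=\mathbf G/\mathbf T\times\mathfrak t^{\rm reg}\to\mathfrak g,\qquad(g\mathbf T,x)\mapsto\operatorname{Ad}_gx,$$
is étale. We may therefore enlarge $\mathcal S$ by allowing regular functions on $\tilde{\mathfrak g}$ in place of polynomials in $\gamma$ [MSV, §3]. Define $\tilde C$, $\tilde{\mathcal V}$ and $\tilde{\mathcal U}$ using this larger algebra.

Let $h_i$ be an orthonormal basis of $\mathfrak t$, with coordinates $x_i$. The gradient of $x_i$ on $\tilde{\mathfrak g}$ is $\phi_i=\operatorname{Ad}_gh_i$. As a vector field, $\phi_i$ equals $\partial/\partial x_i$. The elements of $\tilde R=\mathbb C[\mathfrak t^{\rm reg}]$ are $Q$-cocycles, and hence so are
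$$p_i=f_{(0)}x_i=\beta\cdot\phi_i,\qquad\eta_i^\pm=-X^\pm p_i=\phi_i\cdot\psi^\pm .$$
We have $\phi_i\cdot\phi_j=\delta_{ij}$, $d\phi_i\cdot\phi_j=0$ and $\partial\phi_i/\partial x_j=0$. Therefore
$$p_i(z)g(w)\sim\frac{(\partial g/\partial x_i)(w)}{z-w}\quad(g\in\tilde R),\qquad\eta_i^-(z)\eta_j^+(w)\sim\frac{\delta_{ij}}{(z-w)^2},$$
and the $\eta_i^\pm$ commute with $\tilde R$ and the $p_j$. Also $\gamma\cdot\psi^\pm=\sum x_i\eta_i^\pm$.

Let $\mathcal O=\tilde R[\partial x_i,\partial^2x_i,\dots]$. Let $\mathcal F$ be the symplectic fermion algebra generated by the $\eta^\pm_i$. The group $SL_2$ acts on $\mathcal F$ with raising operator $E$.

**Lemma 2.** *Applying ordered monomials in the $p_{i(-n)}$, $n\ge1$, gives a linear isomorphism*
$$\mathbb C[p_{i(-n)}]\otimes\mathcal O\otimes\mathcal F\cong\tilde{\mathcal V}.$$
*The map $\mathcal V\to\tilde{\mathcal V}$ is injective.*

*Proof.* Filter $\tilde C$ by the number of letters $\beta$ and $b$. The associated graded complex is the Chevalley–Eilenberg complex of $(\mathfrak g[[t]],\mathfrak g)$ with coefficients in the Koszul complex of the jets of the moment map $[\beta,\gamma]$.

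The map $\operatorname{ad}\gamma$ is zero on $\operatorname{Ad}_g\mathfrak t$ and invertible on its orthogonal complement. So the Koszul homology is
$$\mathbb C\bigl[\mathbf G[[t]]/\mathbf T[[t]]\bigr]\otimes\mathcal O[\partial^kp_i]\otimes\Lambda[\partial^k\eta_i^-],$$
with $\mathbf G[[t]]$ acting only on the first factor.

Relative Lie algebra cohomology computes the rational cohomology of $\mathbf G[[t]]$. By Shapiro's lemma, restriction to the base point identifies the cohomology of the first factor with $H^*(\mathfrak t[[t]],\mathfrak t;\mathbb C)$. This is the exterior algebra on the restrictions of the $\partial^k\eta_i^+$.

All the resulting monomials are symbols of $Q$-cocycles, and the filtrations are finite in each weight. Hence the spectral sequences degenerate, which proves the first claim. The second holds because $\mathcal V$ is simple. ∎

The operators $x_{i(n)}$, $n\ge0$, act as partial derivatives on the first factor in Lemma 2, so their common kernel is $\mathcal O\otimes\mathcal F$. The subalgebra $\tilde{\mathcal U}$ is obtained by replacing $\mathcal F$ with $\mathcal F^{SL_2}$. Since the vector fields $\phi_i$ commute, $p_{i(n)}p_j\in\mathcal O$ for $n\ge0$.

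We also need fields with coefficients depending on the coordinate. Put
$$\hat{\mathcal V}=\tilde{\mathcal V}\otimes\mathbb C[\tau^{\pm1}],\qquad\hat{\mathcal O}=\mathcal O[\tau^{\pm1}],\qquad\partial\tau=1 .$$
Then $\tilde{\mathcal V}$ is a module over the vertex algebra $\hat{\mathcal V}$, in which $\tau^ka$ has the field $w^ka(w)$.

The derivations $\hat X^\pm=(\tau\,\gamma\cdot\psi^\pm)_{(0)}$ of $\hat{\mathcal V}$ satisfy $[\bar X^\pm,a(w)]=(\hat X^\pm a)(w)$. Their nonzero values on the generators are
$$\hat X^\pm p_i=-\tau\eta_i^\pm,\qquad\hat X^\mp\eta_i^\pm=\pm y_i,\qquad\text{where }y_i=x_i+\tau\partial x_i .\tag{6}$$
They anticommute and square to zero. Put $\hat I=\hat X^+\hat X^-$. This operator commutes with $E$ and with all modes of $\hat{\mathcal O}$.

Filter $\hat{\mathcal V}$ by *order*, giving $\partial^kp_i$ order $2$, $\partial^k\eta_i^\pm$ order $1$, and $\hat{\mathcal O}$ order $0$. The associated graded algebra is free supercommutative over $\hat{\mathcal O}$. Reordering a product changes it by terms of order at least $2$ lower, and $\hat I$ lowers order by at least $2$.

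**Lemma 3.** *Let $M$ be a quotient of $\tilde{\mathcal V}$ or $\hat{\mathcal V}$ as a module over the vertex algebra $\mathcal O$. If $m\in M$ is killed by the nonnegative modes of $R$, it is killed by the nonnegative modes of $\mathcal O$.*

*Proof.* Call $g_{(n)}$ *polar* if $g\in\tilde R$ and $n\ge0$. It suffices to show that all polar modes kill $m$.

Suppose not. Polar modes commute and lower the order. After applying some of them, we may assume that $m$ is killed by all products of two polar modes, but not by every polar mode. Let $M_0$ be the common kernel of the polar modes. Then $M_0((w))/M_0[[w]]$ is an $\tilde R$-module, with $g$ acting by $g(w)$.

The map sending $g$ to the polar part of $g(w)m$ is a nonzero derivation of $\tilde R$ into this module, and it vanishes on $R$. This is impossible because $\tilde R$ is étale over $R$. ∎

## 5. Proof of Theorem A

Let $\mathcal Z'\subset\mathcal Z$ be the subalgebra generated by $R$, $If$ and $If^2$. By Lemma 1 it lies in the image of $\pi$. Let $\mathcal Y\subset\mathcal U$ be the $\mathcal Z'$-submodule generated by $f$. We will show that
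$$\mathcal N=\mathcal U\cap\mathcal Y^\perp$$
is zero. This space is graded by weight and charge.

For $u=f$ or $f^2$, the transposes of the modes $(Iu)_{(n)}=[X^+,[X^-,u_{(n)}]]$ are, up to nonzero scalars, the operators $[\bar X^+,[\bar X^-,u_{(m)}]]$. These are the modes of $\hat Iu$, and they preserve $\mathcal U$. Thus **$\mathcal N$ is stable under all modes of $R$, $\hat If$ and $\hat If^2$.**

Let $\mathcal A\subset\hat{\mathcal V}$ be the subalgebra generated by $\hat{\mathcal O}$, $\hat If$ and $\hat If^2$. It is killed by $\hat X^\pm$. Let $\tilde{\mathcal N}\subset\tilde{\mathcal U}$ be the $\mathcal O$-submodule generated by $\mathcal N$. Suppose that $\mathcal N\neq0$, and let $N$ be its lowest weight.

**Lemma 4.** *The space $\tilde{\mathcal N}$ is an $\mathcal A$-module with lowest weight $N$.*

*Proof.* The elements of $\hat{\mathcal V}$ whose modes preserve $\tilde{\mathcal N}$ form a subalgebra $\mathcal A'\supset\hat{\mathcal O}$. We show by induction on order that $\mathcal A'$ contains every $a$ whose modes preserve $\mathcal N$.

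For $P\in R$ and $n\ge0$, the induction hypothesis gives $P_{(n)}a\in\mathcal A'$. Lemma 3, applied to $\hat{\mathcal V}/\mathcal A'$, gives $g_{(n)}a\in\mathcal A'$ for all $g\in\mathcal O$ and $n\geq0$. So the commutators of modes of $a$ with modes of $\mathcal O$ preserve $\tilde{\mathcal N}$. Hence $a\in\mathcal A'$, and so $\mathcal A\subset\mathcal A'$.

Let $M'$ be the largest $\mathcal O$-submodule of $\tilde{\mathcal V}$ lying in weights $\ge N$. We show by induction on weight that every homogeneous $v\in\mathcal N$ lies in $M'$. By induction, the nonnegative modes of $R$ send $v$ into $M'$. By Lemma 3, so do those of $\mathcal O$. The negative modes of $\mathcal O$ do not lower weight, and all modes of $\mathcal O$ commute. Hence $v\in M'$. ∎

**Proposition 5.** *We have $N=0$.*

*Proof.* Put $\mathcal M=\tilde{\mathcal N}[N]$. It is killed by the $x_{i(n)}$ with $n\ge0$, so $\mathcal M\subset\mathcal O\otimes\mathcal F^{SL_2}$.

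**Step 1: some operators on $\mathcal M$.** We have $x_{i(0)}x_{j(0)}f=\phi_i\cdot\phi_j=\delta_{ij}$. Hence, modulo order $\le2$,
$$f\equiv\tfrac12\sum p_i^2,\qquad x_{i(0)}x_{j(0)}f^2\equiv2p_ip_j+2\delta_{ij}f .\tag{7}$$
The operator $\hat I$ sends elements of order $\le2$ into $\hat{\mathcal O}$. So (7) gives $\hat I(p_ip_j)\in\mathcal A$. By (6), $\mathcal A$ therefore contains
$$A_{ij}=\eta_i^+\eta_j^-+\eta_j^+\eta_i^-+(\partial x_i)p_j+(\partial x_j)p_i+\tau^{-1}(x_ip_j+x_jp_i).$$

Write $x_{i,k}=\partial^kx_i/k!$, $\partial_{i,k}=\partial/\partial x_{i,k}$ and $\eta^\pm_{i,m}=\eta^\pm_{i(m)}$. Then $[\eta^-_{i,m},\eta^+_{j,m'}]=m\,\delta_{ij}\delta_{m+m',0}$. Put
$$S_{ij}(m,m')={:}\eta^+_{i,m}\eta^-_{j,m'}+\eta^+_{j,m'}\eta^-_{i,m}{:}\,.$$
For $n\ge0$, the mode of $A_{ij}$ lowering weight by $n$ acts on $\mathcal O\otimes\mathcal F$ as
$$A_{ij,n}=\sum_{m+m'=n}S_{ij}(m,m')+\sum_{k\ge0}(k+1)\bigl(x_{i,k}\partial_{j,k+n}+x_{j,k}\partial_{i,k+n}\bigr).\tag{8}$$
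It preserves $\mathcal M$ if $n=0$ and kills $\mathcal M$ if $n>0$.

We will use the following fact twice.

$(*)$ *A vector of $\mathcal F^{SL_2}$ killed by all $S_{ij}(m,m')$ with $m,m'>0$ is a multiple of the vacuum.*

Indeed, by the first fundamental theorem for $SL_2$, the space $\mathcal F^{SL_2}$ is generated from the vacuum by the $S_{ij}(-m,-m')$. Their transposes are the $S_{ij}(m,m')$ up to sign, and the invariant form of $\mathcal F$ is nondegenerate on $\mathcal F^{SL_2}$.

**Step 2: rank at least two.** The operator $\frac12A_{ii,0}$ is the grading in which $\eta^\pm_{i,-m}$ and $x_{i,m-1}$ have degree $m$ and all other variables have degree $0$.

Fix $j\ne i$ and $n=m+m'\ge0$. Let $A_{ij}(m,m')$ be the component of $A_{ij,n}$ of degree $-m$ for this grading. It equals $S_{ij}(m,m')$ plus at most one further term:

- $|m|\,x_{i,|m|-1}\partial_{j,m'-1}$ if $m<0$;
- $|m'|\,x_{j,|m'|-1}\partial_{i,m-1}$ if $m'<0$.

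For fixed $n$, only finitely many components act nontrivially in weights $\le N$. Repeated commutators with $A_{ii,0}$ separate them. Hence each component preserves $\mathcal M$, and kills it when $n>0$.

For $m,m'>0$, it follows that $\mathcal M$ is killed by $S_{ij}(m,m')$, and also by
$$[S_{ij}(m,m'),A_{ij}(m',-m')]=m'S_{ii}(m,m').$$
By $(*)$, $\mathcal M\subset\mathcal O$. For $k\ge1$, the operator $A_{ij}(-1,k+1)$ acts on $\mathcal O$ as $x_{i,0}\partial_{j,k}$, and it kills $\mathcal M$. So $\mathcal M\subset\tilde R$ and $N=0$.

**Step 3: rank one.** Drop the index $i$, and put
$$T=\eta^+\eta^-,\qquad\Gamma=\partial\eta^+\partial\eta^-,\qquad a=\tau^{-1}y .$$
By Step 1, $\mathcal A$ contains $A=T+ap$.

The vector $u=-x_{(0)}f^2$ has weight $3$ and equals $p^3$ modulo order $\le4$. By (6), the element $B=\frac13\tau^{-2}\hat Iu\in\mathcal A$ equals $2pT+ap^2$ modulo order $\le2$. Since $T^2=0$ in the associated graded algebra, the element
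$$A_{(-1)}A-a_{(-1)}B\in\mathcal A$$
has order $\le2$.

The element $B$ involves only weights $\le3$ of the factor $\mathcal F$, while
$$T_{(-1)}T=\tfrac12\partial^2T-\Gamma .$$
So $A_{(-1)}A-a_{(-1)}B$ is $-\Gamma$ plus an $\hat{\mathcal O}$-linear combination of $1$ and derivatives of $T$ and $p$. After multiplying by a power of $a$, we can remove the derivatives of $p$ using those of $A$. This yields
$$\Phi=a^l\,\Gamma+\sum_kg_k\,\partial^kT\in\mathcal A,\qquad g_k\in\hat{\mathcal O}.$$

For $\lambda\ne0$, let $\operatorname{ev}:\mathcal O\otimes\mathcal F\to\mathcal F$ be the homomorphism sending $x$ to $\lambda$ and its derivatives to $0$. Extend it over $\mathbb C[\tau^{\pm1}]$. Applying $\operatorname{ev}$ to
$$0=\hat X^-\Phi=a^l\,\partial y\,\partial\eta^-+\sum_kg_k\,\partial^k(y\eta^-)$$
gives $\operatorname{ev}(g_k)=0$ for all $k$. Hence $\operatorname{ev}\Phi=\lambda^l\tau^{-l}\Gamma$. The graded space $\operatorname{ev}\bigl(\tilde{\mathcal N}\cap(\mathcal O\otimes\mathcal F)\bigr)$ is therefore stable under all modes of $\Gamma$. It lies in weights $\ge N$, and its weight $N$ part is $\mathcal M_0=\operatorname{ev}\mathcal M$.

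We can choose $\lambda$ so that $\mathcal M_0\ne0$. To see this, let $\mathfrak m\subset\mathcal O$ be the ideal generated by the derivatives of $x$. Suppose $v\in\mathcal M$ lies in $\mathfrak m^d\otimes\mathcal F$ with $d\ge1$. By (8), its partial derivatives with respect to all $\partial^nx$, $n\geq1$, also lie in $\mathfrak m^d\otimes\mathcal F$. Thus $v\in\mathfrak m^{d+1}\otimes\mathcal F$, and by induction $v=0$. So a nonzero $v\in\mathcal M$ is nonzero modulo $\mathfrak m$, and $\operatorname{ev}v\ne0$ for some $\lambda$.

The modes of $\Gamma$ are
$$\Gamma_n=\sum_{m+m'=n}(m+1)(m'+1)\,{:}\eta^+_m\eta^-_{m'}{:}\,.$$
The mode $\Gamma_0$ preserves $\mathcal M_0$, and $\Gamma_n$ kills it for $n>0$. Since $[\Gamma_0,\eta^\pm_m]=(m^3-m)\eta^\pm_m$, the operator $S(m,m')$ is an eigenvector of $\operatorname{ad}\Gamma_0$ with eigenvalue $n^3-n-3nmm'$. For fixed $n>0$, this eigenvalue determines the pair $\{m,m'\}$.

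Separating components as in Step 2, we find that every $S(m,m')$ with $m,m'>0$ kills $\mathcal M_0$. By $(*)$, $N=0$. ∎

**Surjectivity and generation.** By Proposition 5, $\mathcal N[0]$ is a nonzero homogeneous ideal of $R$. For $v\in R$ and $P=f^2$,
$$P_{(1)}v=\tfrac12\beta^\mu_{(-1)}\beta^\nu_{(-1)}P_{\mu\nu}(\partial_\gamma)v+\beta^\mu_{(-2)}P_\mu(\partial_\gamma)v,$$
where $\partial_\gamma=(\partial/\partial\gamma^\mu)$. Using $\bar X^\pm=\sum_k\gamma_{(k)}\cdot\psi^\pm_{(-k)}$ and $\bar X^\pm v=0$, we obtain
$$[\bar X^+,[\bar X^-,P_{(1)}]]\,v=\gamma^\mu P_\mu(\partial_\gamma)v=(\gamma\cdot\partial_\gamma)\,\Delta v,$$
where $\Delta$ is the Laplacian of $\mathfrak g$. So $\Delta$ maps homogeneous elements of $\mathcal N[0]$ of polynomial degree $>2$ into $\mathcal N[0]$.

Take a nonzero homogeneous $v\in\mathcal N[0]$. Let $\bar v$ be its complex conjugate on the Euclidean space $i\operatorname{Lie}G$. Then $v'=(\gamma\cdot\gamma)v\bar v$ lies in $\mathcal N[0]$, is nonnegative, and has some degree $2n\ge2$. The number $\Delta^nv'$ is a positive multiple of the integral of $v'$ over the unit sphere, so it is nonzero.

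Hence $\Delta^{n-1}v'\in\mathcal N$ is a nonzero multiple of $\gamma\cdot\gamma$. But $\gamma\cdot\gamma$ pairs nontrivially with $f\in\mathcal Y$. This contradiction proves that $\mathcal N=0$.

Comparing dimensions in each balanced weight now gives $\mathcal Y=\mathcal U$, and the form is nondegenerate on $\mathcal U$. By (4),
$$\mathcal Z=R\oplus I\mathcal Y\subset\mathcal Z' .$$
So $\pi$ is surjective and $\mathcal Z$ has the stated generators.

**The kernel.** We first show that $\pi$ is injective in degree $0$ and weight $2$. A cocycle there has the form $\omega=\omega_0+\kappa\,\gamma\cdot[b,b]$. Suppose $\omega_0=Qu$ with $u\in C$ of ghost number $-1$ and weight $2$. Such a $u$ cannot involve $\partial c$, so $u\in\mathcal B$ by (2). Then $\omega-Du$ is a closed multiple of $\gamma\cdot[b,b]$. But $Q(\gamma\cdot[b,b])$ has the nonzero quartic term $\pm2\,b\cdot(\operatorname{ad}\gamma)^2\beta$. Hence $\omega=Du$.

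By Section 3, $\pi\mathbf L=If\ne0$. Conversely, let $\mathcal J$ be an ideal, graded by degree and weight, with $0\ne v\in\pi(\mathcal J)$. The algebra $\mathcal U$ is simple, because its invariant form is nondegenerate. It is therefore spanned by the vectors $u_{(n)}v$ with $u\in\mathcal U$ [DM, §4]. Write $f$ as a sum of such vectors and apply $I$. By (4) and the surjectivity of $\pi$, we get $If\in\pi(\mathcal J)$. The preceding paragraph then gives $\mathbf L\in\mathcal J$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $\mathfrak g=\mathfrak{sl}_2$ and $n_j=j(j+1)/2$. The currents $\Theta$ have level $-4$ in the standard normalization. They commute with the $\widehat{\mathfrak{sl}}_2$ currents
$$\mathsf e=\tfrac12\gamma\cdot\gamma,\qquad\mathsf h=\beta\cdot\gamma,\qquad\mathsf f=-f,$$
which have level $-3/2$. We use three known results. In the second, $L_k(m)$ is the simple module of level $k$ with top space $\mathbb C^{m+1}$.

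1. The modules $\mathbb W_j$ are simple [C, §3.1.1].
2. As a module for the two affine algebras, $\mathcal S=\bigoplus_{j\ge0}L_{-4}(2j)\otimes L_{-3/2}(j)$ [AKMPP]. By the first result, $L_{-3/2}(j)=\mathbb W_j$.
3. As a module for $SL_2$ and the Virasoro algebra of $T=\eta^+\eta^-$, we have $\mathcal F=\bigoplus_{j\ge0}\mathbb C^{j+1}\otimes L^{\rm Vir}(-2,n_j)$, with simple summands [K].

In the second result, the highest weight vector of the $j$-th summand is the $j$-th power of the highest root component of $\gamma$. It has weight $0$ and charge $j$.

**Step 1: the cohomology of $(\mathcal B,Q)$.** As in [LLS2], put $u=-\Theta\cdot b$. By (5), $Qu=-\Theta\cdot\Theta+\partial c\cdot b$. Thus
$$\Lambda=[Q,u_{(1)}]$$
is the Sugawara energy of $\Theta$ plus the weight of the ghosts. By (2), $u_{(1)}$ preserves $\mathcal B$. By the decomposition of $\mathcal S$, the operator $\Lambda$ is diagonalizable. So the $Q$-cohomology of both $\mathcal B$ and $C$ is computed on $\ker\Lambda$.

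The top space of $L_{-4}(2j)$ has Sugawara energy $-n_j$. Take a nonzero $\mathfrak g[t]$-invariant in $L_{-4}(2j)\otimes\langle b\rangle$ that is killed by $\Lambda$. Its component of lowest Sugawara energy has coefficients killed by $t\mathfrak g[t]$, so these coefficients lie in the top space. The space of such invariants therefore embeds in
$$\bigl(\mathbb C^{2j+1}\otimes\langle b\rangle[n_j]\bigr)^G .$$

A monomial of $\mathfrak{sl}_2$-weight at least $2j$ contains at least $j$ distinct factors $\partial^kb^\theta$, where $b^\theta$ is the highest root component. In weight $n_j$ the only such monomial is $b^\theta\partial b^\theta\cdots\partial^{j-1}b^\theta$. So the displayed space is one dimensional and has exactly $j$ letters $b$. Hence the cohomology $F_j$ of $(\mathcal B,Q)$ in ghost number $-j$ is either $0$ or $\mathbb W_j$.

Put $v_+=\gamma\cdot b$. The product $v_+\,\partial v_+\cdots\partial^{j-1}v_+$ is a $Q$-cocycle in $\mathcal B$. Its image in $\tilde{\mathcal V}$ is $x^j\eta^-\partial\eta^-\cdots\partial^{j-1}\eta^-\ne0$. Therefore $F_j\cong\mathbb W_j$, and by simplicity **$F_j$ embeds in $\mathcal V$**.

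**Step 2: the position of $F_j$ in $\mathcal V$.** The decomposition of $\mathcal S$ shows that $\mathcal V$ is a direct sum of copies of the $\mathbb W_j$. Let $v$ be the highest weight vector of such a copy. It has charge $j$, and it has weight $n_j$ because it is represented in $\ker\Lambda$. It is killed by all weight-lowering modes of $F_0=\mathbb W_0$.

Since $R=\mathbb C[\mathsf e]$, Lemma 3 gives $v\in\mathcal O\otimes\mathcal F$. Modulo $\mathcal O$ we have
$$\mathsf h\equiv xp,\qquad If\equiv T+(\partial x)p .$$
The first congruence follows from $\mathsf h_{(0)}x=x$, and the second from (7).

The equations $\mathsf h_{(n)}v=0$ for $n\ge1$ say that $v$ contains no derivatives of $x$. Thus $v=x^j\otimes v_0$ with $v_0\in\mathcal F[n_j]$. Since $If\in F_0$ by Lemma 1, the vector $v_0$ is primary for $T$. By the decomposition of $\mathcal F$, it lies in the top space $\mathbb C^{j+1}$ of the $j$-th summand.

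Every vector of this top space occurs, as one sees by applying powers of $E$ to $F_j$. Hence
$$\mathcal V=\bigoplus_{j\ge0}\mathbb C^{j+1}\otimes\mathbb W_j .$$
In particular, $\mathcal V$ is stable under the lowering operator $E':\eta^+\mapsto\eta^-$, and **$F_j$ is the part of $\ker E'$ of ghost number $-j$.**

**Step 3: exactness.** The pairs $X^\pm$ and $Y^\pm$ are $SL_2$-doublets, so the decomposition (3) is $SL_2$-equivariant. Let $v\in F_j$ with $j\ge1$ and $Kv=0$. By (3),
$$v=X^-k_1+X^+X^-k_2$$
for unique $k_1,k_2\in\mathcal K$. The operator $E'$ commutes with $X^-$ and $X^+X^-$, so it kills $k_1$ and $k_2$. Since $k_2$ has ghost number $-j$, we have $E'Ek_2=jk_2$. Therefore
$$v'=k_1-X^+k_2+\tfrac1jX^-Ek_2$$
is killed by $E'$. So $v'\in F_{j-1}$, and $Kv'=v$.

Since $F_0=\mathcal U$, we obtain an exact sequence
$$0\to\mathcal Z\to F_0\xrightarrow{K}F_1\xrightarrow{K}F_2\to\cdots .\tag{9}$$
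For a current $a$, skew-symmetry gives $Ka=(v_+)_{(0)}a=-a_{(0)}v_+$.

**Step 4: $\pi$ is injective.** Let $\omega\in\mathcal B$ be a homogeneous $D$-cocycle with $\pi[\omega]=0$. Let $\omega_j$ be its nonzero component with the fewest letters $b$. It defines a class in $F_j$ killed by $K$. If $j=0$, this class is zero because $F_0$ embeds in $\mathcal V$. If $j>0$, it is $K$-exact by (9).

In either case there are $\nu_{j\pm1}\in\mathcal B$ with
$$\omega_j=K\nu_{j-1}+Q\nu_{j+1},\qquad Q\nu_{j-1}=0 .$$
Subtracting $D(\nu_{j-1}+\nu_{j+1})$ from $\omega$ increases $j$. The number of letters $b$ is bounded by the weight, so the process ends and $\omega$ is exact.

Together with Theorem A and (9), this gives the isomorphism, the resolution and the generators.

**Step 5: the character.** The currents $\mathsf e,\mathsf h,\mathsf f$ have weights $0,1,2$ and degrees $4,0,-4$. The top space of $F_j$ has basis vectors of weight $n_j+i$ and degree $j-4i$, for $0\le i\le j$. The map $K$ raises degree by one. Taking the Euler characteristic of (9) gives
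$$\frac{\sum_{j\ge0}(-1)^jq^{n_j}\sum_{i=0}^j(q/s)^i}{\prod_{n\ge1}(1-sq^{n-1})(1-q^n)(1-s^{-1}q^{n+1})}.$$
Multiplying numerator and denominator by $1-q/s$ gives the stated formula. ∎

The character begins
$$\frac{1+sq+(1+s+s^2)q^2+(2+2s+s^2+s^3)q^3+\cdots}{1-s}.$$
The terms of weights zero and one agree with [LL].
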